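# The sharp Cheeger inequality for all Steklov eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jammes proved that the first positive Steklov eigenvalue satisfies $\sigma_1\ge hh'/4$. We prove that $\sigma_k\ge \iota_k/(4(1+C\log k))$ for every $k\ge1$, where $\iota_k$ is the higher Cheeger–Steklov constant and $C$ is universal. This replaces the factor $k^6$ of Hassannezhad and Miclo by $\log k$. We show that the logarithm is optimal in every dimension, which answers a question of Hassannezhad and Miclo and a question of Colbois, Girouard, Gordon and Sher. The main step produces exactly $k+1$ disjointly supported functions with Rayleigh quotients $O(\sigma_k\log(k+1))$. It also applies to Laplace eigenvalues and to graphs, where it strengthens Li's recent sharp higher-order Cheeger inequality.

## 1. Introduction

### 1.1. Setting

Let $M$ be a compact connected Riemannian manifold of dimension at least 2, with smooth nonempty boundary. Let $\gamma$ and $\rho$ be positive continuous densities on $M$ and $\partial M$. The Steklov problem
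$$\operatorname{div}(\gamma\nabla u)=0\ \text{ in }M,\qquad \gamma\,\partial_\nu u=\sigma\rho u\ \text{ on }\partial M$$
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$. They are the min–max values of
$$R(u)=\frac{\int_M|\nabla u|^2\gamma}{\int_{\partial M}u^2\rho}.$$

A *domain* is a nonempty connected relatively open set $D\subset M$ with piecewise smooth boundary. It is *anchored* if it meets $\partial M$. Write $\partial_ID$ for its boundary in the interior of $M$, and $\partial_ED=D\cap\partial M$. The volumes $|D|$ and $|\partial_ID|$ are weighted by $\gamma$, and $|\partial_ED|$ is weighted by $\rho$. Put
$$h_k=\inf_{|D|\le |M|/(k+1)}\frac{|\partial_ID|}{|D|},\qquad h_k'=\inf_{|D|\le |M|/(k+1)}\frac{|\partial_ID|}{|\partial_ED|}.$$
Thus $h_1$ and $h_1'$ are Jammes' constants $h$ and $h'$.

For an anchored domain $A$, let $h(A)$ and $h'(A)$ be the infima of the same two ratios over anchored domains $D$ with $\overline D\subset A$. Define
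$$\iota_k=\inf_{A_0,\dots,A_k}\ \max_i\ h(A_i)\,h'(A_i),$$
where $A_0,\dots,A_k$ are pairwise disjoint anchored domains. Deleting the word "anchored" everywhere gives the constant of Hassannezhad and Miclo [HM]. We denote it by $\iota_k^{\rm HM}$; their index is $k+1$. One of any $k+1$ disjoint domains has volume at most $|M|/(k+1)$, so
$$\iota_k\ \ge\ \iota_k^{\rm HM}\ \ge\ h_kh_k'. \tag{1}$$

Call functions *disjoint* if their pairwise products vanish identically. The Dirichlet connectivity spectrum is
$$\kappa_k=\inf\Big\{\max_{0\le i\le k}R(f_i):\ f_0,\dots,f_k\text{ are disjoint Lipschitz functions}\Big\},$$
with $R=\infty$ when the denominator vanishes.

### 1.2. Previous results

Following work of Escobar [E], Jammes [J] proved $\sigma_1\ge h_1h_1'/4$. Perrin [P] showed that the infima may be restricted to domains $D$ such that both $D$ and its complement meet $\partial M$.

For higher eigenvalues, Hassannezhad and Miclo [HM] built on [LOT] and [M] to prove, for $\gamma=\rho=1$,
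$$\sigma_k\ge \frac{c\,\kappa_k}{k^6},\qquad \sigma_k\ge\frac{c\,\iota_k^{\rm HM}}{k^6},\qquad \sigma_{2k+1}\ge\frac{c\,\iota_k^{\rm HM}}{\log^2(k+2)}. \tag{2}$$
They left open the sharp order of the last coefficient [HM, Remark 1]. The survey [CGGS, Open Question 4.8] asks whether there is such an inequality with a coefficient independent of $k$. To my knowledge, (2) gives the best higher-order Steklov inequalities of this type in the literature. Lower bounds involving other quantities, namely capacities and collar resistances, appear in [HS] and [CCH].

For the normalized Laplacian of a finite graph, Lee, Oveis Gharan and Trevisan [LOT] found $k$ disjoint functions with Rayleigh quotients $O(k^6\lambda_k)$. Li [L] recently found $k$ disjoint *sets* of conductance $O(\sqrt{\lambda_k\log(k+1)})$, which is optimal. This improved a bound $O((\log k)^{3/2}\sqrt{\lambda_k})$ of Lau. Li also reports an earlier, weaker polylogarithmic bound, whose method gives disjoint functions as well. I know these two earlier works only through [L]. The sharp theorem of [L] uses minimum cuts and the degree measure. It does not give the bound on Rayleigh quotients that the Steklov problem requires.

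### 1.3. New results

**Theorem A.** *There is a universal constant $C$ such that, for all $M,\gamma,\rho$ as above and all $k\ge1$,*
$$\sigma_k\ \ge\ \frac{\iota_k}{4(1+C\log k)}\ \ge\ \frac{h_kh_k'}{4(1+C\log k)}.$$

The case $k=1$ recovers Jammes' theorem, with the restriction to domains meeting the boundary. Its constant $1/4$ cannot be improved (Remark 6). As $k\to\infty$, Theorem A improves both isoperimetric bounds in (2). It follows from the next result.

**Theorem B.** *With the same constant $C$,*
$$\sigma_k\ \le\ \kappa_k\ \le\ (1+C\log k)\,\sigma_k\qquad(k\ge1).$$
*This also holds in the other settings of Section 2: weighted Laplacians on compact manifolds, closed or with Neumann conditions, and finite metric graphs with an arbitrary measure on the vertices.*

On a graph, restricting a function to the vertices does not increase its energy. For the degree measure, Theorem B and the usual Cheeger rounding therefore give Li's theorem.

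**Theorem C.** *For every $n\ge2$ there is a constant $C_n$ with the following property. For all integers $K\ge k\ge2$ there is a compact connected $n$-manifold with boundary, with $\gamma=\rho=1$, such that*
$$\sigma_K\ \le\ \frac{C_n}{\log k}\,h_kh_k'.$$

By (1), the order $\log k$ is optimal in Theorem A, and hence in Theorem B. This remains true for surfaces, for the constant $\iota_k^{\rm HM}$, and with any larger eigenvalue index. So the answer to Open Question 4.8 of [CGGS] is no, and the sharp coefficient in the last inequality of (2) has order $1/\log k$.

### 1.4. Method and credit

The spectral embedding and its spreading property come from [LOT]. Gaussian rounding is used in [LOT, LRTV], and with buffers in [MMSV]. Proceeding in $O(\log k)$ rounds, shrinking the space of eigenfunctions and counting local eigenvalues are ideas present in [L] and in the work of Lau and Li described there.

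Two further ingredients give the sharp bound for functions. First, we regularize the spectral embedding by solving a Robin problem. Its squared gradient then becomes a Hardy weight, so a cutoff at a fixed angular scale costs $O(\sigma_k)$ for *every* function in the span of the first $k+1$ eigenfunctions. Second, we cut only across annuli on which a local Morse index does not change. The costs of successive rounds then add instead of multiplying. Gaussian rounding, which costs a logarithm, is used at most once.

## 2. Framework

We treat two kinds of triples $(X,m,\mu)$ together.

* $X$ is a compact connected Riemannian manifold and $m=\gamma\,dv_X$. Either $\mu=\rho\,dv_{\partial X}$ (the Steklov case) or $\mu=\rho\,dv_X$ (the Laplace case). The densities are positive and continuous.
* $X$ is a finite connected graph whose edges are copies of $[0,1]$. On an edge $e$ we have $m=w_e\,dx$ with $w_e>0$. The measure $\mu$ is nonzero and carried by the vertices. Here we consider only $k<\#\operatorname{supp}\mu$.

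Put
$$\mathcal E(u)=\int|\nabla u|^2\,dm,\qquad \|u\|^2=\int u^2\,d\mu,\qquad R(u)=\mathcal E(u)/\|u\|^2,$$
and define $\sigma_k$ and $\kappa_k$ from $R$ as before. A function $f$ is *$\Lambda$-good* if it is Lipschitz, $\|f\|>0$, and $\mathcal E(f)\le\Lambda\|f\|^2$. For vector-valued maps, $|\nabla F|$ is the Hilbert–Schmidt norm.

The gradient of a Lipschitz function vanishes almost everywhere on each level set. Hence disjoint functions are orthogonal for both quadratic forms, and min–max gives $\sigma_k\le\kappa_k$.

Both $\sigma_k$ and $\kappa_k$ are continuous under uniform approximation of the densities. In proving Theorem B we may therefore assume that the densities are smooth. The eigenfunctions are then smooth up to the boundary; on a graph they are affine on edges. The positive and negative parts of a $\sigma_1$-eigenfunction are $\sigma_1$-good, so $\kappa_1=\sigma_1$. It remains to prove the following.

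**Proposition 1.** *For $k\ge2$ there are $k+1$ disjoint functions that are $(C\sigma_k\log k)$-good, with $C$ universal.*

Throughout Sections 3 and 4, let $\lambda=\sigma_k>0$, and let $W$ be the span of the first $k+1$ eigenfunctions. Then $\|\cdot\|$ is a norm on $W$, and $\mathcal E(u)\le\lambda\|u\|^2$ for $u\in W$. Fix
$$\varepsilon=1/32,\qquad\delta=1/25600.$$

If the components of $F=(u_1,\dots,u_r)$ are orthonormal in $L^2(\mu)$, then
$$\int|F|^2\,d\mu=r,\qquad \int\langle F,e\rangle^2\,d\mu=1\quad\text{for every unit vector }e\in\mathbb R^r. \tag{3}$$

## 3. Three lemmas

### 3.1. A regularized spectral embedding

**Lemma 2.** *Let $u_1,\dots,u_r\in W$ be orthonormal, with $r\ge1$, and let $F=(u_1,\dots,u_r)$. There are a Lipschitz map $\Phi:X\to S^r\subset\mathbb R^{r+1}$ and a closed set $Y\subset X$ such that:*

*(a) $\displaystyle\int u^2|\nabla\Phi|^2\,dm\le3\lambda\|u\|^2$ for all $u\in W$;*

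*(b) $\displaystyle\int_{X\setminus Y}|F|^2\,d\mu\le r/4$;*

*(c) $\displaystyle\int_{\{|\Phi-\Phi(y)|\le4\varepsilon\}}|F|^2\,d\mu\le4/3$ for all $y\in Y$.*

*Proof.* The form $\mathcal E+\lambda\|\cdot\|^2$ is bounded and coercive on $H^1(X)$. So there is $\psi_0\in H^1(X)$ with
$$\int\langle\nabla\psi_0,\nabla v\rangle\,dm+\lambda\int\psi_0v\,d\mu=\int|\nabla F|^2v\,dm\qquad(v\in H^1(X)). \tag{4}$$
In the Steklov case this is a Robin problem with smooth data. On a manifold, $\psi_0$ is smooth up to the boundary by elliptic regularity. On a graph, it is continuous and quadratic on edges.

Taking $v=\min(\psi_0,0)$ shows that $\psi_0\ge0$. Taking $v=1$ shows that $\int\psi_0\,d\mu\le r$. Thus $\psi=\psi_0+1/\mu(X)$ is positive and Lipschitz, and $\int\psi\,d\mu\le2r$. Define
$$\widehat F=(F,\sqrt\psi),\qquad \Phi=\widehat F/|\widehat F|,\qquad Y=\{|F|\ge|\widehat F|/4\}.$$

(a) We have
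$$|\nabla\Phi|^2\le\frac{|\nabla\widehat F|^2}{|\widehat F|^2}\le\frac{|\nabla F|^2}{\psi}+\frac{|\nabla\psi|^2}{4\psi^2}.$$
As in the classical proof of Hardy inequalities from positive supersolutions, take $v=u^2/\psi$ in (4). This gives
$$\begin{aligned}\int u^2\Big(\frac{|\nabla F|^2}{\psi}+\frac{|\nabla\psi|^2}{\psi^2}\Big)dm&=2\int\frac u\psi\langle\nabla u,\nabla\psi\rangle\,dm+\lambda\int\frac{\psi_0}{\psi}u^2\,d\mu\\&\le\frac34\int u^2\frac{|\nabla\psi|^2}{\psi^2}\,dm+\frac43\mathcal E(u)+\lambda\|u\|^2 .\end{aligned}$$
Hence $\int u^2|\nabla\Phi|^2dm\le\frac43\mathcal E(u)+\lambda\|u\|^2\le3\lambda\|u\|^2$.

(b) The integral is at most $\frac1{16}\int(|F|^2+\psi)\,d\mu\le3r/16$.

(c) Let $G=F/|\widehat F|$ and $z=G(y)$, so that $|z|\ge1/4$. If $|\Phi(x)-\Phi(y)|\le4\varepsilon=1/8$, then $|G(x)-z|\le|z|/2$. The angle between $F(x)$ and $z$ is then at most $\pi/6$, so $|F(x)|^2\le\frac43\langle F(x),z/|z|\rangle^2$. Integrate and use (3). ∎

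### 3.2. Localization in bounded dimension

The next lemma is a crude form of the localization theorem of [LOT]. We use it only for $n\le24$.

**Lemma 3.** *Let $U\subset X$, and let $E$ be an $n$-dimensional space of Lipschitz functions vanishing outside $U$. Suppose that $\mathcal E(v)<\tau\|v\|^2$ for all nonzero $v\in E$. Then there are $n$ disjoint $C(n)\tau$-good functions vanishing outside $U$, where $C(n)$ depends only on $n$.*

*Proof.* Let the components of $F:X\to\mathbb R^n$ be an orthonormal basis of $E$. Put $\eta=1/(8\sqrt n)$, and fix an $\eta$-net of $S^{n-1}$ with $N=N(n)$ points. For $z$ in the net, let
$$T_z=\big\{F\ne0,\ \big|F/|F|-z\big|\le\eta\big\}.$$
Call $z$ *large* if $\int_{T_z}|F|^2d\mu\ge1/(2N)$. Choose a maximal family $z_1,\dots,z_p$ of large points with mutual distances at least $4\eta$.

Suppose that $p<n$, and choose a unit vector $e$ orthogonal to all the $z_i$. If $z$ is large, maximality gives $|\langle F,e\rangle|\le5\eta|F|$ on $T_z$. The other sets $T_z$ have total $|F|^2\mu$-measure at most $1/2$. Then (3) gives $1\le25\eta^2n+\frac12<1$, a contradiction. So $p\ge n$.

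For $i\le n$, put
$$f_i=\Big(2\eta|F|-\big|F-|F|z_i\big|\Big)_+ .$$
This is positive only where $F\neq0$ and $|F/|F|-z_i|<2\eta$. Hence the $f_i$ are disjoint and vanish outside $U$. Since $|\nabla f_i|\le3|\nabla F|$, we have $\mathcal E(f_i)\le9n\tau$. Since $f_i\ge\eta|F|$ on $T_{z_i}$, we have $\|f_i\|^2\ge\eta^2/(2N)$. ∎

### 3.3. Gaussian rounding of diffuse mass

**Lemma 4.** *Let $r\ge1$ and $\alpha>0$. Let $a:X\to[0,\infty)$ and $\Phi:X\to S^r$ be Lipschitz, and put $\nu=a^2\mu$. Suppose that*
$$\nu(X)\le r,\qquad\mathcal E(a)\le\alpha r,\qquad\int a^2|\nabla\Phi|^2dm\le3\lambda r.$$
*Suppose also that a Borel set $Z$ satisfies $\nu(Z)\ge r/4$ and*
$$\nu(\{|\Phi-\Phi(y)|\le\varepsilon\})\le\delta\qquad(y\in Z).$$
*Then there are $r$ disjoint $C_0(\alpha+\lambda\log 2r)$-good functions vanishing on $\{a=0\}$, with $C_0$ universal.*

*Proof.* Let $\varphi$ be the standard Gaussian density and $\Psi(s)=\int_s^\infty\varphi$. Define $t\ge2$ by $t^2=8\varepsilon^{-2}\log(r/\delta)$. Put $p=\Psi(t)$ and $N=\lfloor1/(2p)\rfloor$, so that $\frac14\le Np\le\frac12$. The standard bounds $\frac{s}{1+s^2}\varphi(s)\le\Psi(s)\le\frac1s\varphi(s)$ give
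$$\frac{\Psi(t+1/t)}{p}\ge\frac{t^2+1}{t^2+3+t^{-2}}\,e^{-1-1/(2t^2)}\ge\frac23e^{-9/8}>\frac15. \tag{5}$$

Let $\xi_1,\dots,\xi_N$ be independent standard Gaussian vectors in $\mathbb R^{r+1}$. Define
$$b_i=\min\{1,\ t(\langle\xi_i,\Phi\rangle-t)_+\},\qquad\chi_i=\Big(b_i-\max_{j\ne i}b_j\Big)_+,\qquad f_i=a\chi_i.$$
The $\chi_i$ are disjoint and take values in $[0,1]$. Put $w_i=\nu(Z\cap\{\chi_i=1\})$, so that $w_i\le\|f_i\|^2$.

*Energy.* At almost every point, at most one $\nabla\chi_i$ is nonzero, and it equals $\nabla b_i-\nabla b_j$ for some $j\ne i$. So $\sum_i|\nabla\chi_i|^2\le2\sum_i|\nabla b_i|^2$. Also, almost everywhere,
$$|\nabla b_i|^2\le t^2\,\mathbf 1_{\{\langle\xi_i,\Phi\rangle>t\}}\,|\nabla\langle\xi_i,\Phi\rangle|^2.$$
The derivatives of $\Phi$ are orthogonal to $\Phi$, because $|\Phi|=1$. At a fixed point, $\langle\xi_i,\Phi\rangle$ and $\nabla\langle\xi_i,\Phi\rangle$ are therefore independent. Hence the right side has expectation $t^2p|\nabla\Phi|^2$. Setting $\Lambda=640(2\alpha+6t^2\lambda)$, we obtain
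$$\mathbb E\sum_i\mathcal E(f_i)\le2\mathcal E(a)+4Np\,t^2\int a^2|\nabla\Phi|^2dm\le\frac{\Lambda r}{640}. \tag{6}$$

*First moment.* By (5), for every $x$,
$$\sum_i\mathbb P(\chi_i(x)=1)=N\Psi(t+1/t)(1-p)^{N-1}\ge\frac{Np}{5}(1-Np)\ge\frac1{40}.$$
Thus
$$\mathbb E\sum_iw_i\ge\nu(Z)/40. \tag{7}$$

*Second moment.* Let $P(x,y)=\sum_i\mathbb P(\chi_i(x)=\chi_i(y)=1)$. By disjointness, $P\le1$. Suppose that $|\Phi(x)-\Phi(y)|>\varepsilon$. Then $|\Phi(x)+\Phi(y)|\le2/\omega$, where $\omega=(1-\varepsilon^2/4)^{-1/2}\le2$. The event $\chi_i(x)=\chi_i(y)=1$ forces $\langle\xi_i,\Phi(x)+\Phi(y)\rangle>2t$. Therefore
$$P(x,y)\le N\Psi(\omega t)=N\omega\int_t^\infty\varphi(\omega s)\,ds\le N\omega p\,e^{-(\omega^2-1)t^2/2}\le e^{-\varepsilon^2t^2/8}=\frac\delta r.$$
Splitting the pairs in $Z\times Z$ according to whether $|\Phi(x)-\Phi(y)|\le\varepsilon$, we get
$$\mathbb E\sum_iw_i^2=\iint_{Z\times Z}P\,d\nu\,d\nu\le2\delta\,\nu(Z). \tag{8}$$

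*Counting.* For every outcome and every $i$,
$$\mathbf 1_{\{f_i\text{ is }\Lambda\text{-good}\}}\ \ge\ 640\,w_i-(320\,w_i)^2-640\,\mathcal E(f_i)/\Lambda .$$
Indeed, the right side is always at most $1$. If $f_i$ is not $\Lambda$-good, then $\mathcal E(f_i)\ge\Lambda w_i$, and the right side is at most $0$.

By (6)–(8), the expected number of $\Lambda$-good $f_i$ is at least $16\nu(Z)-8\nu(Z)-r\ge r$. So some outcome gives at least $r$ of them. Finally, $\Lambda\le C_0(\alpha+\lambda\log2r)$ for a universal $C_0$. ∎

## 4. The iteration and the proof of Theorem B

Fix $\tau>0$, to be chosen at the end, and put
$$Q(v)=\mathcal E(v)-\tau\|v\|^2.$$
We also write $Q(\cdot,\cdot)$ for the associated bilinear form. Let $V\subset W$ be a subspace and let $\theta:X\to[0,1]$ be Lipschitz. We say that $(V,\theta)$ has *cost at most $\alpha$* if
$$\mathcal E(\theta u)+\tau\big(\|u\|^2-\|\theta u\|^2\big)\le\alpha\|u\|^2\qquad(u\in V). \tag{9}$$
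Both terms on the left are nonnegative, and their sum is $Q(\theta u)+\tau\|u\|^2$. The set $\{\theta>0\}$ is the part of $X$ that is still available. Put
$$C_1=312\,\varepsilon^{-2}\delta^{-1},\qquad C_2=3(24\pi/\varepsilon)^2,\qquad C_3=\max\{2C_0,C(1),\dots,C(24)\}.$$

**Lemma 5.** *Let $(V,\theta)$ have cost at most $\alpha$, and let $r=\dim V\ge1$. Suppose that $\lambda\le\alpha\le\tau/C_1$ and $\lambda\log2r\le\tau$. Then there is an integer $s$ with $r/24\le s\le r$, together with:*

* *$s$ disjoint $C_3\tau$-good functions vanishing on $\{\theta=0\}$;*
* *a pair $(V',\theta')$ of cost at most $\alpha+C_2\lambda$, such that $V'\subset V$, $\dim V'=r-s$, $0\le\theta'\le\theta$, and $\theta'$ is disjoint from these $s$ functions.*

*Proof.* If we find at least $r$ such functions, we keep $r$ of them and take $V'=0$ and $\theta'=0$.

Let the components of $F$ be an orthonormal basis of $V$, and take $\Phi$ and $Y$ from Lemma 2. Put $a=|\theta F|$ and $\nu=a^2\mu$. Summing (9) and Lemma 2(a) over the basis gives
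$$\mathcal E(a)\le\alpha r,\qquad\tfrac34r\le(1-\alpha/\tau)r\le\nu(X)\le r,\qquad\int a^2|\nabla\Phi|^2dm\le3\lambda r. \tag{10}$$
By Lemma 2(b), $\nu(Y)\ge r/2$. Consider the Borel set
$$Z=\big\{y\in Y:\ \nu(\{|\Phi-\Phi(y)|\le\varepsilon\})\le\delta\big\}.$$
If $\nu(Z)\ge r/4$, Lemma 4 gives $r$ functions and we are done. So assume that $\nu(Y\setminus Z)\ge r/4$.

**Step 1: many disjoint regions carry a negative direction of $Q$.** Choose a maximal family $y_1,\dots,y_p\in Y\setminus Z$ such that $|\Phi(y_i)-\Phi(y_j)|>4\varepsilon$ for $i\ne j$. Put $d_i=|\Phi-\Phi(y_i)|$. Then $|\nabla d_i|\le|\nabla\Phi|$, and the sets $\{d_i\le2\varepsilon\}$ are pairwise disjoint. The sets $\{d_i\le4\varepsilon\}$ cover $Y\setminus Z$. By Lemma 2(c), $\frac43p\ge\frac r4$, so $p\ge r/6$.

Let
$$v_i=a\,\min\{1,(3-2d_i/\varepsilon)_+\}.$$
This function equals $a$ where $d_i\le\varepsilon$ and vanishes where $d_i\ge3\varepsilon/2$. Since $y_i\in Y\setminus Z$, we have $\|v_i\|^2>\delta$. By (10),
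$$\sum_i\mathcal E(v_i)\le2\alpha r+24\varepsilon^{-2}\lambda r\le26\varepsilon^{-2}\alpha r\le156\,\varepsilon^{-2}\alpha p.$$
So at least $p/2$ indices satisfy $\mathcal E(v_i)\le312\,\varepsilon^{-2}\alpha\le\delta\tau$. Hence the set $I=\{i:Q(v_i)<0\}$ has at least $r/12$ elements.

**Step 2: local Morse indices.** For $i\in I$ and $1\le\ell\le24$, put
$$\varepsilon_\ell=\frac{3\varepsilon}2+\frac{(\ell-1)\varepsilon}{48}<2\varepsilon,\qquad U_{i,\ell}=\{\theta>0,\ d_i<\varepsilon_\ell\}.$$
Let $n_{i,\ell}$ be the supremum of the dimensions of spaces of Lipschitz functions, vanishing outside $U_{i,\ell}$, on which $Q$ is negative definite. Since $v_i$ vanishes outside $U_{i,1}$,
$$1\le n_{i,1}\le n_{i,2}\le\dots\le n_{i,24}.$$

Suppose that at least $r/24$ indices $i\in I$ have $n_{i,24}\ge24$. Lemma 3 gives 24 functions in each of the corresponding disjoint sets $U_{i,24}$. This makes at least $r$ functions, and we are done.

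Otherwise, $J=\{i\in I:n_{i,24}\le23\}$ has at least $r/24$ elements. For each $i\in J$, the pigeonhole principle gives $\ell_i\le23$ with
$$n_{i,\ell_i}=n_{i,\ell_i+1}=:n_i .$$
Choose an $n_i$-dimensional space $E_i$ of Lipschitz functions, vanishing outside $U_{i,\ell_i}$, on which $Q$ is negative definite. Lemma 3 gives $n_i$ disjoint $C_3\tau$-good functions vanishing outside $U_{i,\ell_i}$. In total we obtain $s=\sum_{i\in J}n_i\ge r/24$ disjoint functions. If $s\ge r$ we are done, so assume $s<r$.

**Step 3: the new pair.** For $i\in J$, let $\beta_i$ equal $\pi/2$ where $d_i\le\varepsilon_{\ell_i}$, equal $0$ where $d_i\ge\varepsilon_{\ell_i+1}$, and be affine in $d_i$ in between. The $\beta_i$ are disjoint. Put
$$\beta=\sum_{i\in J}\beta_i,\qquad\theta'=\theta\cos\beta,\qquad T_iu=\theta u\sin\beta_i .$$
Then $|\nabla\beta|\le24\pi\varepsilon^{-1}|\nabla\Phi|$ and $0\le\theta'\le\theta$. The function $\theta'$ vanishes on each $U_{i,\ell_i}$, so it is disjoint from the $s$ new functions. The function $T_iu$ vanishes outside $U_{i,\ell_i+1}$.

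The conditions
$$Q(T_iu,v)=0\qquad(i\in J,\ v\in E_i)$$
amount to $s$ linear equations on $u\in V$. Let $V'$ be an $(r-s)$-dimensional space of solutions.

For $u\in V'$ and $i\in J$ we have $Q(T_iu)\ge0$. Otherwise $E_i+\mathbb R\,T_iu$ would have dimension $n_i+1$, and $Q$ would be negative definite on it. This would contradict $n_{i,\ell_i+1}=n_i$.

We now use the IMS localization identity
$$|\nabla(v\cos\beta)|^2+|\nabla(v\sin\beta)|^2=|\nabla v|^2+v^2|\nabla\beta|^2$$
with $v=\theta u$. Since $v\sin\beta$ is the sum of the disjoint functions $T_iu$, it gives
$$Q(\theta'u)+\sum_{i\in J}Q(T_iu)=Q(\theta u)+\int\theta^2u^2|\nabla\beta|^2dm.$$
By Lemma 2(a), the last integral is at most $C_2\lambda\|u\|^2$. So $Q(\theta'u)\le Q(\theta u)+C_2\lambda\|u\|^2$ for $u\in V'$. Adding $\tau\|u\|^2$ to both sides shows that $(V',\theta')$ has cost at most $\alpha+C_2\lambda$. ∎

**Proof of Proposition 1 and Theorem B.** Choose
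$$\tau=C_1\big(1+24C_2\log(k+1)\big)\lambda.$$
Start from $(V_0,\theta_0)=(W,1)$, which has cost at most $\lambda$, and apply Lemma 5 repeatedly. After $j$ steps, the pair $(V_j,\theta_j)$ has cost at most $\alpha_j=(1+C_2j)\lambda$, and
$$r_j:=\dim V_j\le(k+1)e^{-j/24}.$$
As long as $r_j\ge1$, we have $j\le24\log(k+1)$, and hence $\alpha_j\le\tau/C_1$. Also $\lambda\log2r_j\le\tau$. So Lemma 5 applies until the dimension reaches $0$.

At each step, the number of new functions equals the drop in dimension. We therefore obtain exactly $k+1$ functions, all $C_3\tau$-good. Those produced in the first $j$ steps vanish on $\{\theta_j>0\}$, and all later ones vanish on $\{\theta_j=0\}$. So the whole family is disjoint. For $k\ge2$ we have $C_3\tau\le C\lambda\log k$ with $C$ universal. ∎

## 5. Proof of Theorem A

By Theorem B and (1), it suffices to show that $\iota_k\le4\kappa_k$. We use Jammes' coarea argument. In the spirit of [P], we keep only the components of superlevel sets that reach the boundary.

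Fix $\Lambda>\kappa_k$, and take disjoint Lipschitz functions $f_0,\dots,f_k$ with $R(f_i)<\Lambda$. Replace $f_i$ by $(|f_i|-\eta)_+$ for a small $\eta>0$, and then mollify. We may thus assume that the $f_i$ are smooth and nonnegative, have disjoint compact supports, and still satisfy $R(f_i)<\Lambda$.

Fix $f=f_i$. By Sard's theorem, there is a small regular value $t_0>0$ of both $f$ and $f|_{\partial M}$ with $R((f-t_0)_+)<\Lambda$. The set $\{f>t_0\}$ has finitely many components. For one of them, $A=A_i$, the function $u=(f-t_0)\mathbf 1_A$ satisfies $\mathcal E(u)<\Lambda\|u\|^2$. In particular $A$ is anchored.

For $t>0$, let $D_t$ be the union of the components of $\{u>t\}$ that meet $\partial M$. These sets decrease with $t$. For almost every $t$, the set $D_t$ is a finite union of anchored domains with disjoint closures contained in $A$. For such $t$,
$$|\partial_ID_t|\ge h(A)\,|D_t|,\qquad|\partial_ID_t|\ge h'(A)\,\mu(\{u>t\}). \tag{11}$$

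Let
$$S=\{x:\ u(x)>0,\text{ and }x\in D_s\text{ for all }0<s<u(x)\}.$$
This is a Borel set, since it suffices to consider rational $s$. By definition, $S\cap\{u>t\}\subset D_t$. For $t$ as in (11) and $0<s<t$, we have $\overline{D_t}\subset D_s$. Hence $\partial_ID_t\subset S\cap\{u=t\}$. The coarea formula gives
$$\mathcal I:=\int_S|\nabla(u^2)|\,dm\ \ge\ \int_0^\infty2t\,|\partial_ID_t|\,dt.$$
Together with (11), this yields
$$\mathcal I\ge h(A)\int_Su^2dm,\qquad\mathcal I\ge h'(A)\|u\|^2.$$
By Cauchy–Schwarz, $\mathcal I^2\le4\mathcal E(u)\int_Su^2dm$. With the first inequality this gives $h(A)\,\mathcal I\le4\mathcal E(u)$. With the second we conclude that
$$h(A)h'(A)\le4R(u)<4\Lambda.$$
The domains $A_0,\dots,A_k$ are disjoint, so $\iota_k\le4\Lambda$. Let $\Lambda\downarrow\kappa_k$. ∎

## 6. Proof of Theorem C

We start from the noisy hypercube, the example used for graphs in [LOT]. We reduce its degree by a replacement product with an expander, and then thicken the resulting graph. In this section $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

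We use two classical facts.

* **Small-set expansion** [O, §9.5]. Let $x$ be uniform in $\{0,1\}^K$, and let $y$ be obtained from $x$ by flipping each bit independently with probability $1/q\le1/2$. If $S\subset\{0,1\}^K$ has density $\alpha$, then $\mathbb P(x\in S,\ y\in S)\le\alpha^{1/(1-1/q)}\le\alpha^{1+1/q}$.
* **Cubic expanders** [Bo]. There is a universal $c_0>0$ with the following property. On every set $\Omega$ of even cardinality at least 4, there is a simple 3-regular graph in which every $T\subset\Omega$ has at least $c_0\min(\#T,\#(\Omega\setminus T))$ outgoing edges.

**The graph.** Choose an even integer $q$ with $\log(k+1)\le q\le\log(k+1)+2$. Then $2\le q\le3\log(k+1)$. Let $\Omega=\{1,\dots,q\}^K$, and fix a cubic expander on $\Omega$. For $\omega\in\Omega$, let $s(\omega)\in\{0,1\}^K$ be the indicator of $\{i:\omega_i=1\}$.

The graph $\Gamma$ has vertex set $\{0,1\}^K\times\Omega$, of cardinality $N$. Its edges are those of a copy of the expander on each fibre $\{x\}\times\Omega$, together with
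$$(x,\omega)\sim(x+s(\omega),\omega)\qquad\text{when }s(\omega)\ne0,$$
where addition is modulo 2. This graph is simple and connected, and its degrees are at most 4. Write $e(T)$ for the number of edges leaving a vertex set $T$.

If $S\subset\{0,1\}^K$ has density $\alpha\le(k+1)^{-1/2}$, then $\alpha^{1/q}\le e^{-1/6}$. Small-set expansion then gives
$$e(S\times\Omega)\ge N\alpha(1-\alpha^{1/q})\ge\tfrac17\,\#(S\times\Omega). \tag{12}$$

**The manifold.** Let $P$ be the sphere $S^n$ with five disjoint balls removed. Fix a metric on $P$ in which the boundary components have disjoint collars isometric to $S^{n-1}\times[0,1]$. Take a copy $P_v$ for each vertex $v$ of $\Gamma$. For each edge $vw$, glue an unused boundary sphere of $P_v$ to one of $P_w$ by the identity of $S^{n-1}$. The result is a smooth compact connected manifold $M$. Every block $P_v$ contains at least one component of $\partial M$.

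**The eigenvalue.** Given a function $\phi$ on the vertices, let $\widetilde\phi$ equal $\phi(v)$ on $P_v$, except on the glued collars, where we interpolate linearly. Then
$$R(\widetilde\phi)\le C\,\frac{\sum_{vw}(\phi(v)-\phi(w))^2}{\sum_v\phi(v)^2},$$
where $vw$ runs over the edges. For $\phi(x,\omega)=a_0+\sum_{i=1}^Ka_i(-1)^{x_i}$, orthogonality of characters gives
$$\sum_v\phi(v)^2=N\sum_{i=0}^Ka_i^2,\qquad\sum_{vw}(\phi(v)-\phi(w))^2=\frac{2N}q\sum_{i=1}^Ka_i^2.$$
These functions form a space of dimension $K+1$. Hence
$$\sigma_K\le C/q\le C/\log k. \tag{13}$$

**The isoperimetric constants.** Let $D$ be a domain with $|D|\le|M|/(k+1)$. (The argument applies to any set of finite perimeter.) Put $\Pi=|\partial_ID|$ and $d(v)=|D\cap P_v|/|P|$.

Apply the $L^1$ Poincaré inequality to $\mathbf 1_D$ on each block, and on each union of two adjacent blocks. These pieces have bounded overlap and belong to a fixed finite list of isometry types. Therefore
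$$\sum_v\min(d(v),1-d(v))\le C\Pi,\qquad\sum_{vw}|d(v)-d(w)|\le C\Pi.$$
For $T=\{v:d(v)>1/2\}$, it follows that $\sum_v|d(v)-\mathbf 1_T(v)|\le C\Pi$ and $e(T)\le C\Pi$.

Let $S$ be the set of $x$ for which more than half of the fibre $\{x\}\times\Omega$ lies in $T$, and put $T'=S\times\Omega$. Expansion in the fibres gives $\#(T\triangle T')\le e(T)/c_0\le C\Pi$. Since the degrees are bounded, we obtain
$$e(T')\le C\Pi,\qquad\Big|\,\#T'-\frac{|D|}{|P|}\,\Big|\le C\Pi. \tag{14}$$

If $S$ has density at most $(k+1)^{-1/2}$, then (12) and (14) give $|D|\le C\Pi$. Otherwise,
$$\#T'>\frac N{\sqrt{k+1}}\ge\sqrt{k+1}\,\frac{|D|}{|P|}\ge\sqrt3\,\frac{|D|}{|P|},$$
and the second inequality in (14) again gives $|D|\le C\Pi$. Thus $h_k\ge c$.

The $L^1$ trace inequality on each block gives $|\partial_ED|\le C(|D|+\Pi)\le C\Pi$. Thus $h_k'\ge c$. Together with (13), this proves Theorem C. ∎

**Remark 6 (the constant $1/4$ at $k=1$).** Buser [Bu] showed that there are closed manifolds $\Sigma$ for which $\lambda_1(\Sigma)/h_\Sigma^2$ is arbitrarily close to $1/4$, where $h_\Sigma$ is the Cheeger constant. Let $M=\Sigma\times[0,\eta]$. A test function independent of the second variable gives $\sigma_1\le\eta\lambda_1(\Sigma)/2$.

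Let $|D|\le|M|/2$ and $\Pi=|\partial_ID|$. Let $\phi$ be the average of $\mathbf 1_D$ over the second variable, and let $b$ be a median of $\phi$. Then
$$|D|\le\|\mathbf 1_D-b\|_{L^1(M)}\le\|\mathbf 1_D-\phi\|_{L^1(M)}+\eta\|\phi-b\|_{L^1(\Sigma)}\le(\eta+h_\Sigma^{-1})\Pi.$$
Integration along the segments $\{x\}\times[0,\eta]$ gives $|\partial_ED|\le2|D|/\eta+\Pi$. Hence
$$\limsup_{\eta\to0}\frac{\sigma_1}{h_1h_1'}\le\frac{\lambda_1(\Sigma)}{h_\Sigma^2}.$$
So Theorem A has the best constant at $k=1$, as well as the best order as $k\to\infty$.
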